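\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mytheorem}{Theorem}
\renewcommand{\themytheorem}{\Alph{mytheorem}}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\ep}{\epsilon}
\newcommand{\tph}{\tilde\phi}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Regularity in the Minkowski problem for $p$-capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that solutions of the Minkowski problem for $p$-capacity are
regular in every dimension $n\geq2$ and for every $1<p<\infty$. If the
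$p$-capacitary measure of a convex body has a density lying between two
positive constants, then the body is strictly convex and has H\"older
continuous normals. The density is positive and of class $C^{k,\alpha}$
if and only if the boundary is of class $C^{k+2,\alpha}$ with positive
Gauss curvature. Earlier regularity theorems required $p\leq2$ or
$n\leq3$. We also obtain a priori curvature estimates, and regularity in
the $L_q$ and Orlicz versions of the problem when the origin is an
interior point. The new step excludes corners before any doubling
property of the Monge--Amp\`ere measure is known.
\end{abstract}
\maketitle

\section{Introduction}

The classical Minkowski problem asks for a convex body whose surface area
measure, the first variation of volume under Minkowski addition, is a
given measure on the sphere. Its solution has three parts. Existence
comes from a variational argument, and uniqueness from equality in the
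Brunn--Minkowski inequality. Regularity is the work of Lewy, Nirenberg,
Pogorelov, Cheng and Yau, and Caffarelli. See Schneider's book \cite{S}.
Jerison \cite{J} carried out this programme for Newtonian capacity, with
uniqueness resting on Borell's inequality \cite{B} and its equality case
\cite{CJL}. For the $p$-capacity
\[
\mathrm{Cap}_p(K)=\inf\Big\{\int_{\R^n}|\nabla u|^p\,dX:\
u\in C_0^\infty(\R^n),\ u\geq1\text{ on }K\Big\},\qquad 1<p<n,
\]
Colesanti and Salani \cite{CS} obtained the Brunn--Minkowski inequality
for convex bodies. Akman \cite{A} has recently proved it, with its
equality case, for all compact sets and all $1<p<\infty$. When $p\geq n$
the capacity is read off from the Green's function with pole at infinity.

Let $K$ be a convex body. Let $v_K$ be one minus its $p$-capacitary
function if $p<n$, and its Green's function if $p\geq n$
(Section~\ref{s2}). The first variation of capacity at $K$ is a multiple
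of the \emph{$p$-capacitary measure}
\begin{equation}\label{mu}
\mu_K(E)=\int_{\nu_K^{-1}(E)}|\nabla v_K|^p\,d\Hn,\qquad E\subset\Sn
\text{ Borel},
\end{equation}
where $\nu_K$ is the Gauss map. Colesanti, Nystr\"om, Salani, Xiao, Yang,
and Zhang \cite{CNSXYZ} began the study of the corresponding Minkowski
problem for $p\ne2$. Existence and uniqueness are now known in full, by
the work of Akman, Gong, Hineman, Lewis, and Vogel \cite{AGHLV} for $p<n$
and of Akman, Lewis, Saari, and Vogel \cite{ALSV} for $p\geq n$. Namely,
let $\mu$ be a finite measure on $\Sn$ which has centroid zero and is not
concentrated on a great subsphere. If $p\neq n-1$, then $\mu=\mu_K$ for a
convex body $K$, unique up to translation. If $p=n-1$, this holds for a
positive multiple of $\mu$, and $K$ is unique up to translation and
dilation.

Regularity was proved for $p=2$ in \cite{J}, for $1<p<2$ in
\cite{CNSXYZ}, and for $n=2,3$ by Akman, Lewis, and Vogel \cite{ALV}. As
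far as we know, it has remained open for $p>2$ and $n\geq4$. Here we
prove it for all $n$ and $p$, which completes the programme. We say that
$K$ is of class $C^{k+2,\alpha}_+$ if $\partial K$ is of class
$C^{k+2,\alpha}$ and has positive Gauss curvature.

\begin{mytheorem}\label{thmA}
Let $n\geq2$ and $1<p<\infty$. Let $K\subset\R^n$ be a convex body such
that, for some $\Lambda\geq1$,
\begin{equation}\label{hyp}
d\mu_K=\psi\,d\Hn,\qquad \Lambda^{-1}\leq\psi\leq\Lambda .
\end{equation}
\begin{itemize}
\item[(a)] $K$ is strictly convex and $\partial K$ is of class
$C^{1,\alpha_0}$ for some $\alpha_0>0$. The gradient of $v_K$ extends
H\"older continuously to $\partial K$ from the exterior, and does not
vanish there.
\item[(b)] If $\psi$ is continuous, then $\partial K$ is of class
$W^{2,q}$ for every $q<\infty$.
\item[(c)] Let $k\geq0$ be an integer and $0<\alpha<1$. Then
$\psi\in C^{k,\alpha}(\Sn)$ if and only if $K$ is of class
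$C^{k+2,\alpha}_+$.
\end{itemize}
\end{mytheorem}

The conclusions come with estimates. We write $h_K$ for the support
function of $K$.

\begin{mytheorem}\label{thmB}
Let $K$ satisfy \eqref{hyp} and $B(0,r_1)\subset K\subset B(0,r_2)$.
\begin{itemize}
\item[(a)] There are $\alpha_0>0$ and $c\geq1$, depending only on
$n,p,\Lambda,r_1,r_2$, such that
$\|\nu_K\|_{C^{0,\alpha_0}(\partial K)}\leq c$ and
$c^{-1}\leq|\nabla v_K|\leq c$ on $\partial K$.
\item[(b)] If also $\|\psi\|_{C^{k,\alpha}(\Sn)}\leq\Lambda$, then
$\|h_K\|_{C^{k+2,\alpha}(\Sn)}\leq c$ and all principal curvatures of
$\partial K$ lie in $[c^{-1},c]$, where $c$ depends in addition on $k$
and $\alpha$.
\end{itemize}
\end{mytheorem}

We record two consequences, whose proofs are at the end of
Section~\ref{s5}.

\begin{corollary}\label{cor1}
Let $\psi\in C^{k,\alpha}(\Sn)$ be positive, with
$\int_{\Sn}\theta\,\psi(\theta)\,d\Hn=0$. If $p\neq n-1$, there is a
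convex body $K$ of class $C^{k+2,\alpha}_+$, unique up to translation,
whose Gauss curvature equals $|\nabla v_K|^p/\psi(\nu_K)$. If $p=n-1$,
the same holds for a positive multiple of $\psi$, with uniqueness up to
translation and dilation.
\end{corollary}

\begin{corollary}\label{cor2}
Let $\Psi$ be positive and locally of class $C^{k,\alpha}$ on
$\Sn\times(0,\infty)$. If a convex body $K$ contains the origin in its
interior and $d\mu_K(\theta)=\Psi(\theta,h_K(\theta))\,d\Hn$, then $K$ is
of class $C^{k+2,\alpha}_+$.
\end{corollary}

Corollary~\ref{cor2} applies to the $L_q$ problem of Zou and Xiong
\cite{ZX}, where $\Psi(\theta,t)=t^{q-1}\psi(\theta)$, for any real $q$.
It also applies to the Orlicz problem of Hong, Ye, and Zhang \cite{HYZ}.

The difficulty for $p>2$ lies at corners. If $\partial K$ is locally the
graph of a convex function $\phi$, then \eqref{hyp} says that
$\det D^2\phi$ is comparable to $|\nabla v_K|^p$, and this weight is
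unbounded near a corner. Caffarelli's theory \cite{C1,C3} needs the
weight to be doubling on the sections of $\phi$. Jerison found a weaker
condition which suffices, and the proofs in \cite{J,CNSXYZ,ALV} verify
it for \emph{every} convex body. That argument needs $v_K$ to vanish at
$\partial K$ to an order greater than $1-2/p$, which is automatic for
$p\leq2$. For $p>n-1$, however, the order at the tip of a thin cone is
close to $1-(n-1)/p$ \cite{ALV}. This accounts for the restriction
$n\leq3$.

We reverse the order of the argument and first use the equation to show
that $K$ has no corners (Proposition~\ref{corner}). Suppose that the
tangent cone at some point is the product of a linear space, its spine,
and a pointed cone of dimension $m+1\geq2$. A Rellich identity shows that
the weight decreases by a factor of at most about $M^{m}$ when the
distance to the spine is multiplied by $M$. This exponent does not depend
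on $p$. We compare a section of height $h$ around the corner with a
parabolic box along a suitable generator of the cone. On the box $\phi$
is affine up to $O(h)$, and its volume is larger by a factor
$M^{(m+1)/2}$. The Monge--Amp\`ere equation balances the weight against
the \emph{square} of the volume, and $m+1>m$ gives a contradiction. Once
corners are excluded, the full doubling condition holds.

Several tools are borrowed. The comparison of $v_K$ with its dilates in
Lemma~\ref{dilate}, and its use on sections, follow Jerison \cite{J}.
The boundary Harnack inequality is that of Lewis and Nystr\"om
\cite{LN1}, and the Rellich estimate in Lemma~\ref{basic} is also known
\cite{LN1,AGHLV}. The tilted sections in Lemma~\ref{caps} and the passage
from doubling to regularity in Section~\ref{s5} are Caffarelli's
\cite{C1,C3}.

Section~\ref{s2} states the results we quote, and Section~\ref{s3}
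contains estimates in a boundary chart. Corners are excluded in
Section~\ref{s4}. The theorems and corollaries are proved in
Section~\ref{s5}.

\section{Notation and exterior functions}\label{s2}

Put $d=n-1$ and write points of $\R^n$ as $X=(x,x_n)$ with $x\in\R^d$.
The open ball $B(\cdot,r)$ lies in the same space as its centre, and
$|E|$ is Lebesgue measure in the relevant dimension. A convex body is a
compact convex set with nonempty interior. A function is $p$-harmonic if
it is a continuous weak solution of
$\nabla\cdot(|\nabla v|^{p-2}\nabla v)=0$. We use the comparison
principle, the Harnack and Caccioppoli inequalities, and the compactness
of locally bounded families of solutions, as in \cite{HKM}.

For a convex body $K$, the \emph{exterior function} $v_K$ is continuous
on $\R^n$, zero on $K$, and positive and $p$-harmonic off $K$. If $p<n$
it tends to $1$ at infinity. If $p\geq n$ then $v_K-F$ is bounded near
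infinity, where $F$ is radial and
$|\nabla F|^{p-2}\nabla F=X/(\Hn(\Sn)|X|^n)$. This function exists, is
unique, belongs to $W^{1,p}_{\rm loc}(\R^n)$, and decreases when $K$
increases \cite[Section~3]{A}. A dilation of $K$ multiplies $\mu_K$ by a
constant.

\begin{lemma}[\cite{L,LN2,CNSXYZ,AGHLV,ALSV}]\label{known}
Let $K$ be a convex body and $1<p<\infty$.
\begin{itemize}
\item[(a)] The sets $\{v_K\leq t\}$ are convex. Off $K$, the function
$v_K$ is smooth and $\nabla v_K\neq0$.
\item[(b)] $\nabla v_K$ has a nontangential limit at $\Hn$-almost every
point of $\partial K$. This limit belongs to $L^p(\partial K)$ and is the
function used in \eqref{mu}.
\item[(c)] If convex bodies $K_j$ tend to $K$ in the Hausdorff metric,
then $\mu_{K_j}\to\mu_K$ weakly.
\end{itemize}
\end{lemma}

\begin{lemma}[\cite{LN1}]\label{bhp}
Let $D=\{x_n<\phi(x)\}$, where $\phi$ is Lipschitz on $\R^d$, and let
$P\in\partial D$, $r>0$. Let $u_1,u_2$ be positive and $p$-harmonic in
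$D\cap B(P,4r)$ and vanish continuously on $\partial D\cap B(P,4r)$.
There are $c_1\geq1$ and $\beta>0$, depending only on $n,p$ and the
Lipschitz constant, such that for $X,Y\in D\cap B(P,r/c_1)$,
\begin{align}
u_1(X)&\leq c_1\big(\dist(X,\partial D)/r\big)^\beta\,u_1(P-re_n),
\label{holder}\\
u_1(X)/u_2(X)&\leq c_1\,u_1(Y)/u_2(Y).\label{ratio}
\end{align}
\end{lemma}

For a convex function $\phi$, let $\partial\phi(E)$ be the set of its
subgradients at points of $E$. For a convex body $S\subset\R^d$ and
$x\in S$ put
\[
\delta(x,S)=\inf_\lambda\
\frac{\max_S\lambda-\lambda(x)}{\max_S\lambda-\min_S\lambda}\leq1,
\]
where $\lambda$ runs over the nonconstant affine functions.

\begin{lemma}\label{alex}
Let $\phi$ be convex near a convex body $S\subset\R^d$, and let $\ell$ be
affine.
\begin{itemize}
\item[(a)] If $\phi=\ell$ on $\partial S$, then
$(\ell(x)-\phi(x))^d\leq c_d\,\delta(x,S)\,|S|\,|\partial\phi(S)|$ for
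$x\in S$.
\item[(b)] If $|\phi-\ell|\leq h$ on $S$, then $S$ contains an ellipsoid
$S'$ with $|S|\leq c_d|S'|$ and $|S|\,|\partial\phi(S')|\leq c_dh^d$.
\end{itemize}
\end{lemma}

\begin{proof}
Both statements are invariant under affine changes of variable. By John's
lemma we may assume $\bar B(0,1)\subset S\subset\bar B(0,d)$. Then
$\dist(x,\partial S)\leq2d\,\delta(x,S)$, and $(a)$ follows from
Alexandrov's maximum principle \cite[Chapter~2]{F},
\[
(\ell(x)-\phi(x))^d\leq c_d\,(\operatorname{diam}S)^{d-1}
\dist(x,\partial S)\,|\partial\phi(S)|.
\]
For $(b)$ take $S'=\bar B(0,1/2)$, where the subgradients of $\phi-\ell$
have length at most $4h$.
\end{proof}

\section{Basic estimates}\label{s3}

From now on $K$ satisfies \eqref{hyp} and $v=v_K$. After a translation
and a dilation, which changes $\Lambda$, we assume that
\begin{equation}\label{norm}
\bar B(0,100)\subset K\subset\bar B(0,R_0).
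\end{equation}
Constants $c\geq1$ depend only on $n,p,\Lambda,R_0$, and $a\approx b$
means $b/c\leq a\leq cb$. Comparison with the exterior functions of the
two balls in \eqref{norm} gives
\begin{equation}\label{far}
v\approx1\ \text{ on }\partial B(0,2R_0),\qquad
v\leq c\ \text{ on }\bar B(0,4R_0).
\end{equation}

Given $P\in\partial K$, rotate so that $P$ lies on the negative
$x_n$-axis, and put $\phi(x)=\min\{t:(x,t)\in K\}$ for $|x|\leq100$. We
call this the \emph{chart at $P$}. The function $\phi$ is convex. On
$B(0,50)$ it is at most $-80$ and has Lipschitz constant at most
$R_0/50$. In $B(0,50)\times(-\infty,0)$ the body $K$ is the set
$\{x_n\geq\phi(x)\}$. Define
\[
A(x,r)=(x,\phi(x)-r),\qquad g(x,r)=\frac{v(A(x,r))}{r},\qquad
w(x)=|\nabla v(A(x,0))|^p .
\]

\begin{lemma}\label{basic}
Let $|x|,|x'|\leq3$ and $0<r,r'\leq1$.
\begin{itemize}
\item[(a)] $g(x,1)\approx1$. If $|x-x'|\leq2r$ and $r/2\leq r'\leq2r$,
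then $g(x,r)\approx g(x',r')$.
\item[(b)] $v\leq c\,r\,g(x,r)$ on $\bar B(A(x,0),3R_0r)$.
\item[(c)] $g(x,r)^p\leq c\,w(x)$ whenever $w(x)$ is defined.
\item[(d)] If $|x|\leq2$, then $\int_{B(x,r)}w\leq c\,r^dg(x,r)^p$.
\item[(e)] $|\partial\phi(E)|\approx\int_Ew$ for compact
$E\subset B(0,3)$.
\end{itemize}
\end{lemma}

\begin{proof}
The supporting hyperplanes in the chart have bounded slope, so
$\dist(A(x,s),K)\approx s$ for all $s>0$. Hence $(a)$ follows from
Harnack's inequality and \eqref{far}. For $r\leq1/c$, part $(b)$ follows
from \eqref{holder} and $(a)$. For larger $r$ it follows from
\eqref{far} and $(a)$.

For $(c)$, let $\nu$ be an outer unit normal at $Q=A(x,0)$, so that
$-\nu_n\geq1/c$. The ball $B'=B(Q+r\nu,r)$ and the point $A(x,r)$ lie in
a half-space disjoint from $K$. By Harnack's inequality,
$v\geq rg(x,r)/c$ on the concentric ball of radius $r/2$. Comparison with
a radial $p$-harmonic function in the remaining annulus gives
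$c\,v(X)\geq g(x,r)\dist(X,\partial B')$ in $B'$. Take $X=A(x,s)$, divide
by $s$, and let $s\downarrow0$.

For $(d)$, note that the field
\[
T=|\nabla v|^pe_n-p\,|\nabla v|^{p-2}\,v_{x_n}\nabla v
\]
is divergence free off $K$. With $\nu=\nabla v/|\nabla v|$ it satisfies
$\langle T,\nu\rangle=(1-p)\nu_n|\nabla v|^p$. Let $|x|\leq3$,
$Q=A(x,0)$, and $X\in B(Q,2r)\setminus K$. The vector $\nu(X)$ is an
outer normal of the convex set $\{v\leq v(X)\}\supset B(0,100)$. Thus
$\langle X,\nu(X)\rangle\geq100$, and so $-\nu_n(X)\geq1/c$. Let
$0\leq\eta\in C_0^\infty(B(Q,2r))$ equal $1$ on $B(Q,r)$, with
$|\nabla\eta|\leq c/r$. The divergence theorem in $\{v>t\}$,
Caccioppoli's inequality, and $(b)$ give, for small $t>0$,
\[
\int_{\{v=t\}}\eta|\nabla v|^p\,d\Hn
\leq\frac cr\int_{B(Q,2r)}|\nabla v|^p\,dX\leq c\,r^dg(x,r)^p .
\]
For $x'\in B(x,r/c)$, the vertical ray below $A(x',0)$ meets $\{v=t\}$ at
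a point which tends to $A(x',0)$ as $t\downarrow0$. Projection onto
$\R^d$ and Fatou's lemma give $\int_{B(x,r/c)}w\leq c\,r^dg(x,r)^p$. A
covering argument and $(a)$ now yield $(d)$.

For $(e)$, put $\theta(\xi)=(\xi,-1)/\sqrt{1+|\xi|^2}$. The set of outer
unit normals at points $A(x,0)$, $x\in E$, is
$E^*=\theta(\partial\phi(E))$. Any other point of $\nu_K^{-1}(E^*)$ has a
normal which supports $K$ at two points. Such normals form an $\Hn$-null
set, since $h_K$ is not differentiable at them, and by \eqref{hyp} this
set is $\mu_K$-null. Computing $\mu_K(E^*)$ from \eqref{hyp} and from
\eqref{mu}, we obtain
\begin{equation}\label{weak}
\int_{\partial\phi(E)}\psi(\theta(\xi))\,(1+|\xi|^2)^{-n/2}\,d\xi
=\int_Ew\,\sqrt{1+|\nabla\phi|^2}\,dx .
\end{equation}
This proves $(e)$.
\end{proof}

We shall use the equation mainly through the next lemma.

\begin{lemma}\label{two}
Let $S\subset\bar B(0,1)$ be a convex body in $\R^d$, let $\ell$ be
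affine, and let $0<r\leq1$. If $\phi=\ell$ on $\partial S$, then
\begin{equation}\label{lower}
(\ell(x)-\phi(x))^d\leq c\,\delta(x,S)\,|S|\int_{S+\bar B(0,r)}
g(x',r)^p\,dx'\qquad(x\in S).
\end{equation}
If $|\phi-\ell|\leq h$ on $S$, then
\begin{equation}\label{upper}
|S|^2\min_Sg(\cdot,r)^p\leq c\,h^d .
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem and Lemma~\ref{basic} $(d)$,
\[
\int_Sw\leq\frac1{|B(0,r)|}\int_{S+\bar B(0,r)}\Big(\int_{B(x',r)}w\Big)dx'
\leq c\int_{S+\bar B(0,r)}g(x',r)^p\,dx' .
\]
Lemma~\ref{alex} $(a)$ and Lemma~\ref{basic} $(e)$ give \eqref{lower}.
Lemma~\ref{alex} $(b)$ and Lemma~\ref{basic} $(c),(e)$ give
\eqref{upper}.
\end{proof}

\begin{lemma}\label{dilate}
Let $|x_0|,|x_1|\leq1$, $0<\tau\leq1$, and $h>0$. Put
\[
x=(1-\tau)x_0+\tau x_1,\qquad
b=(1-\tau)\phi(x_0)+\tau\phi(x_1)-\phi(x)\geq0,\qquad R=(h+b)/\tau .
\]
If $b\leq2h$ and $R\leq1$, then $g(x,h)\leq c\,g(x_0,\tau)\,g(x_1,R)$.
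\end{lemma}

\begin{proof}
Let $Q=A(x_0,0)$ and $\tilde v(Y)=v(Q+\tau(Y-Q))$. This function vanishes
on $\tilde K=Q+\tau^{-1}(K-Q)$ and is $p$-harmonic elsewhere. By
convexity $\tilde K\supset K$. By Lemma~\ref{basic} $(b)$ and
\eqref{far}, we have $\tilde v\leq c\,\tau g(x_0,\tau)\,v$ on
$\partial B(0,2R_0)$. Comparison in $B(0,2R_0)\setminus\tilde K$ extends
this inequality to the whole ball. For $Y=A(x_1,R)$ we have
$Q+\tau(Y-Q)=A(x,h)$. Therefore
$h\,g(x,h)\leq c\,\tau R\,g(x_0,\tau)\,g(x_1,R)$, and $\tau R\leq3h$.
\end{proof}

\section{Exclusion of corners}\label{s4}

\subsection{Growth along the spine}\label{s41}

Fix $P\in\partial K$ and use the chart at $P$. Let $m$ be the dimension
of the compact convex set $\partial\phi(0)$, and let $\xi_0$ be a point
of its relative interior. The case $m=0$ is allowed and will be used in
Section~\ref{s5}. Lemma~\ref{basic} $(e)$ with $E=\{0\}$ shows that
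$l=d-m\geq1$. Rotate $\R^d$ so that
$N=\partial\phi(0)-\xi_0$ lies in $\R^m\times\{0\}$, and write
$x=(y,z)\in\R^m\times\R^l$. We identify $z$ with $(0,z)$ and call $\R^l$
the \emph{spine}. Put
\[
\tph(x)=\phi(x)-\phi(0)-\langle\xi_0,x\rangle,\qquad
\sigma(y)=\max_{\xi\in N}\langle\xi,y\rangle,\qquad
e(z)=\begin{cases}\tph(0,z),&m\geq1,\\0,&m=0.\end{cases}
\]
Constants $C\geq1$ may depend on $n,p,\Lambda,K,P,\xi_0$, and on nothing
else. We have
\begin{equation}\label{cone}
\tph(y,z)\geq\sigma(y)\geq|y|/C .
\end{equation}
For each $\eta>0$, all subgradients of $\tph$ near $0$ lie within
distance $\eta$ of $N$. Hence
$\tph(x'+x)\leq\tph(x')+\sigma(y)+\eta|x|$ for small $x'$ and $x=(y,z)$.
A lower bound follows from \eqref{cone} if $m\geq1$, and by exchanging
$x'$ and $x'+x$ if $m=0$. In both cases
\begin{equation}\label{close}
|\tph(z'+x)-\tph(z')-\sigma(y)|\leq e(z')+\eta|x|
\end{equation}
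whenever $z'\in\R^l$ and $x=(y,z)$ are small enough, depending on $\eta$.

The next lemma says that $g$ has nearly the same power behaviour at all
nearby points of the spine, and it bounds the power. Fix
$\ep=1/(8p)$.

\begin{lemma}\label{growth}
There are $0<\rho\leq1/2$ and $\gamma\in\R$ with
$p(\gamma+\ep)\leq m+\frac14$ such that
\begin{equation}\label{power}
\frac1C\Big(\frac Rr\Big)^{\gamma-\ep}\leq\frac{g(z,r)}{g(z,R)}
\leq C\Big(\frac Rr\Big)^{\gamma+\ep}
\end{equation}
whenever $z\in\R^l$, $|z|\leq\rho$, $0<r\leq R\leq1$, and $e(z)\leq r$.
\end{lemma}

\begin{proof}
Call a sequence $(z_j,r_j)$ in $\R^l\times(0,1]$ admissible if
$z_j\to0$, $r_j\to0$, and $e(z_j)/r_j\to0$. For such a sequence,
\eqref{close} shows that
\[
\frac{\phi(z_j+r_jx)-\phi(z_j)}{r_j}\longrightarrow
\phi_\infty(x):=\langle\xi_0,x\rangle+\sigma(y)
\]
locally uniformly. Let $D=\{x_n<\phi_\infty(x)\}$ and
\[
H_j(X)=v\big(A(z_j,0)+r_jX\big)\big/v\big(A(z_j,r_j)\big).
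\]
By Harnack's inequality and \eqref{holder}, a subsequence of $H_j$
converges locally uniformly in $\R^n$. Its limit $H$ is continuous, zero
off $D$, positive and $p$-harmonic in $D$, and $H(-e_n)=1$. Fix one such
limit $H_0$, obtained from a sequence with $z_j=0$. For $L\geq2$ put
$a(L)=L/H_0(-Le_n)$.

Along any admissible sequence with $H_j\to H$ we have
$g(z_j,r_j)/g(z_j,Lr_j)\to L/H(-Le_n)$. Applying \eqref{ratio} to $H$ and
$H_0$ in a large ball about the origin, we see that this limit lies in
$[a(L)/c,\,c\,a(L)]$, with $c$ independent of $L$. It follows that for
each $L$ there is $0<\rho_L\leq1/L$ such that
\begin{equation}\label{step}
\frac{a(L)}{2c}\leq\frac{g(z,r)}{g(z,Lr)}\leq2c\,a(L)
\quad\text{if }|z|\leq\rho_L,\ 0<r\leq\rho_L,\ e(z)\leq\rho_Lr .
\end{equation}
Indeed, otherwise some admissible sequence would violate these bounds.

We claim that
\begin{equation}\label{aL}
a(L)^p\leq c\,L^m .
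\end{equation}
By Lemma~\ref{known} $(a)$, the sets $\{H_0\leq t\}$, $t\geq0$, are
closed and convex. They contain the linear space
$\{(z,\langle\xi_0,z\rangle):z\in\R^l\}$, and are therefore invariant
under translation by its elements. So is $H_0$. Along the sequence
defining $H_0$, this gives $g(r_jz,r_j)/g(0,r_j)\to1$ for each
$z\in\R^l$. Choose at least $L^l/c$ points $z^i\in\R^l$ such that the
balls $B(z^i,1)\subset\R^d$ are disjoint and contained in $B(0,L)$. By
Lemma~\ref{basic} $(a),(c),(d)$,
\[
\sum_ir_j^d\,g(r_jz^i,r_j)^p\leq c\int_{B(0,Lr_j)}w
\leq c\,(Lr_j)^d\,g(0,Lr_j)^p .
\]
Dividing by $r_j^dg(0,Lr_j)^p$ and letting $j\to\infty$ gives
$L^la(L)^p\leq cL^d$, which is \eqref{aL}.

Now fix $L$ so large that $2c\leq L^\ep$ for the constants in
\eqref{step} and \eqref{aL}. Put $\rho=\rho_L$ and define $\gamma$ by
$a(L)=L^\gamma$. Then $p\gamma\leq m+\ep$, so
$p(\gamma+\ep)\leq m+\frac14$. The quotient in \eqref{step} lies between
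$L^{\gamma-\ep}$ and $L^{\gamma+\ep}$. Let $z,r,R$ be as in the lemma,
and iterate this estimate across $[r,R]\cap[e(z)/\rho,\rho]$. The part of
$[r,R]$ not covered by complete steps has logarithmic length at most
$2\log(1/\rho)+\log L$. There we use Lemma~\ref{basic} $(a)$. This proves
\eqref{power}.
\end{proof}

\subsection{Averages over nearly flat sets}

The exponent $\gamma$ cancels when \eqref{power} is inserted in
Lemma~\ref{dilate}. This is why the next lemma needs no restriction on
$p$.

\begin{lemma}\label{average}
Let $Z$ be a convex body in $\R^l$ contained in $\bar B(0,\rho)$, and let
$0<h\leq1$. Suppose that $e\leq h$ and $|\phi-\ell|\leq h$ on $Z$, for
some affine function $\ell$. Then
\[
\int_Zg(z,h)^p\,dz\leq C\,|Z|\min_Zg(\cdot,h)^p .
\]
\end{lemma}

\begin{proof}
Let the minimum be attained at $z_1$. For $0<\tau\leq1$ put
$Z_\tau=(1-\tau)Z+\tau z_1\subset Z$. We show that
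\begin{equation}\label{point}
g(z,h)\leq C\tau^{-2\ep}g(z_1,h)\qquad(z\in Z_\tau).
\end{equation}
Write $z=(1-\tau)z_0+\tau z_1$ with $z_0\in Z$, and define $b$ and $R$ as
in Lemma~\ref{dilate}. Then $b\leq2h$, so $1/\tau\leq R/h\leq3/\tau$. If
$R\leq1$, then $\tau\geq h\geq e(z_0)$. Lemma~\ref{dilate},
\eqref{power}, and $g(z_0,1)\approx1$ give
\[
g(z,h)\leq c\,g(z_0,\tau)\,g(z_1,R)
\leq C\,\tau^{-\gamma-\ep}\,\tau^{\gamma-\ep}\,g(z_1,h).
\]
If $R>1$, then $\tau<3h$. In this case \eqref{power}, used between the
scales $h$ and $1$, gives $g(z,h)\leq Ch^{-\gamma-\ep}$ and
$g(z_1,h)\geq h^{-\gamma+\ep}/C$. Thus \eqref{point} holds in both cases.

Since $2\ep p=\frac14$ and $|Z\setminus Z_\tau|\leq l\tau|Z|$, summing
over the sets $Z_{2^{-j-1}}\setminus Z_{2^{-j}}$ gives
$\int_Zg(z,h)^p\,dz\leq C|Z|\,g(z_1,h)^p\sum_{j\geq0}2^{-3j/4}$.
\end{proof}

\subsection{A section and a parabolic box}

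\begin{lemma}\label{caps}
Let $\mathcal F$ be the intersection of $K$ with its supporting
hyperplane of normal $\theta(\xi_0)$, and suppose that $P$ is an exposed
point of $\mathcal F$. Let $F_0=\{x\in\bar B(0,\rho):\tph(x)=0\}$. There
is a linear function $\lambda$, negative on $F_0\setminus\{0\}$, such
that the sets
\[
S_h=\{x\in\bar B(0,\rho):\ \tph(x)\leq h(1+\lambda(x))\}
\]
have the following properties. For small $h>0$, $S_h$ is a convex body
with $0\in S_h\subset B(0,\rho/2)$. Moreover $\tph=h(1+\lambda)$ on
$\partial S_h$ and $h(1+\lambda)\leq2h$ on $S_h$. Finally,
$\max_{S_h}\lambda\to0$ as $h\downarrow0$.
\end{lemma}

\begin{proof}
The affine map $x\mapsto(x,\phi(0)+\langle\xi_0,x\rangle)$ sends $F_0$
into $\mathcal F$ and $0$ to $P$. Hence some linear function $\lambda$ is
negative on $F_0\setminus\{0\}$. After multiplying $\lambda$ by a large
constant, we have $F_1:=F_0\cap\{\lambda\geq-1\}\subset B(0,\rho/2)$. The
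sets $S_h$ are compact convex neighbourhoods of $0$. Since $\tph\geq0$,
they decrease to $F_1$ as $h\downarrow0$. As $\max_{F_1}\lambda=0$, all
the assertions follow.
\end{proof}

\begin{proposition}\label{corner}
$K$ has exactly one supporting hyperplane at each boundary point. Thus
$\partial K$ is of class $C^1$.
\end{proposition}

\begin{proof}
Choose $P\in\partial K$ whose normal cone has the largest possible
dimension $m+1$, and suppose that $m\geq1$. Let $\nu_0$ be a unit vector
in the relative interior of this cone, and let $\mathcal F$ be the set
where the supporting hyperplane with normal $\nu_0$ meets $K$. Let
$P'\in\mathcal F$. The linear function $\nu\mapsto\langle P'-P,\nu\rangle$
is nonpositive on the normal cone at $P$ and vanishes at $\nu_0$, so it
vanishes on the whole cone. Hence the normal cone at $P'$ contains the
one at $P$. By maximality they have the same dimension, so $\nu_0$ is in
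the relative interior of both. We may therefore take $P$ to be an exposed
point of $\mathcal F$, for instance a point farthest from the origin.

Use the notation of Section~\ref{s41}, with $\theta(\xi_0)=\nu_0$. Fix
$M\geq1$ and let $h>0$ be small, depending on $M$. The constants $C$
below do not depend on $M$ or $h$.

\smallskip
\emph{The section.} Let $S_h$ be as in Lemma~\ref{caps}, and let $Z$ be
the orthogonal projection of $S_h+\bar B(0,h)$ onto the spine. Then
$0\in Z\subset\bar B(0,\rho)$. We have $\tph\leq2h$ on $S_h$, and $\tph$
is Lipschitz. By \eqref{cone} there is a constant $C_1\geq1$ such that,
with $t=C_1h$,
\begin{equation}\label{cyl}
S_h+\bar B(0,h)\subset\{|y|\leq t\}\times Z,\qquad
0\leq\tph(0,z)\leq t\quad(z\in Z).
\end{equation}
Put $g_0=\min_Zg(\cdot,t)$. By Lemma~\ref{basic} $(a)$,
$g((y,z),h)\leq Cg(z,t)$ when $|y|\leq t$ and $z\in Z$. Apply
\eqref{lower} to $S_h$ at $x=0$ with $r=h$, and then apply
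Lemma~\ref{average} with $t$ in place of $h$. This gives
\begin{equation}\label{first}
t^d\leq C\,t^m|Z|\cdot t^m\int_Zg(z,t)^p\,dz
\leq C\,t^{2m}|Z|^2g_0^p .
\end{equation}

\smallskip
\emph{The box.} Let $\xi$ be a point of $N$ farthest from the origin.
Then $\xi\ne0$ and $\langle\xi,y\rangle\leq\sigma(y)\leq|\xi||y|$. Write
$y=(y_1,y')$ in orthonormal coordinates with
$\langle\xi,y\rangle=|\xi|y_1$, where $y'$ is absent if $m=1$. Put
\[
Y=\{y:\ Mt/2\leq y_1\leq Mt,\ |y'|\leq\sqrt M\,t\},\qquad
\Pi=\{(y/2,z/2):\ y\in Y,\ z\in Z\}.
\]
Then
\begin{equation}\label{vol}
|\Pi|^2\geq M^{m+1}\,t^{2m}|Z|^2/C .
\end{equation}
For $y\in Y$ we have $|y|\leq2Mt$ and $|y|-y_1\leq|y'|^2/(2y_1)\leq t$.
Use \eqref{close} with $z'=0$ and $\eta=1/M$. For small $h$ it gives
\[
\tph(y,0)-\langle\xi,y\rangle\leq|\xi|(|y|-y_1)+2t\leq Ct\qquad(y\in Y).
\]
The function $\tph(y,z)-\langle\xi,y\rangle$ is convex and nonnegative.
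Each point of $\Pi$ is the midpoint of a point of $Y\times\{0\}$ and a
point of $\{0\}\times Z$. With \eqref{cyl} we conclude that
\begin{equation}\label{flat}
0\leq\tph(y,z)-\langle\xi,y\rangle\leq Ct\qquad\text{on }\Pi .
\end{equation}
If $(y,z)\in\Pi$, then $|y|\leq Mt$, $z\in Z$, and $e(z)\leq t$. By
Lemma~\ref{basic} $(a)$ and Lemma~\ref{growth},
\begin{equation}\label{weight}
g((y,z),Mt)^p\geq g(z,Mt)^p/c\geq M^{-m-\frac14}\,g_0^p/C .
\end{equation}
Now apply \eqref{upper} to $\Pi$ with $r=Mt$. By
\eqref{vol}--\eqref{weight},
\[
M^{3/4}\,t^{2m}|Z|^2g_0^p\leq C\,t^d .
\]
Together with \eqref{first} this gives $M^{3/4}\leq C$, which is false
for large $M$. Hence $m=0$. A differentiable convex function is
continuously differentiable, so $\partial K$ is of class $C^1$.
\end{proof}

\section{Proofs of Theorems A and B}\label{s5}

By Proposition~\ref{corner}, in every chart we now have $m=0$ and $e=0$,
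and the spine is all of $\R^d$. So Lemma~\ref{average} applies to
arbitrary small sections.

\subsection{Strict convexity and H\"older continuity of the normal}

\begin{lemma}\label{balance}
Let $S\subset B(0,\rho/2)$ be a convex body, and let $\ell$ be affine
with $\phi=\ell$ on $\partial S$. Suppose that
$h=\max_S(\ell-\phi)\in(0,1]$. If $x\in S$ and $\ell(x)-\phi(x)\geq h/2$,
then $\delta(x,S)\geq1/C$.
\end{lemma}

\begin{proof}
Let the maximum be attained at $\bar x$. Then
$\nabla\ell=\nabla\phi(\bar x)$, so $\ell-\phi$ has Lipschitz constant at
most $c$. With $r=h/c$ it follows that $\bar B(\bar x,r)\subset S$. The
set $Z=S+\bar B(0,r)$ is therefore contained in $2S-\bar x$ and in
$\bar B(0,\rho)$. Hence $|Z|\leq2^d|S|$, and $|\phi-\ell|\leq h$ on $Z$.
Using in turn \eqref{lower}, Lemma~\ref{basic} $(a)$,
Lemma~\ref{average}, and \eqref{upper}, we obtain
\[
h^d\leq c\,\delta(x,S)\,|S|\int_Zg(\cdot,h)^p
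\leq C\,\delta(x,S)\,|S|^2\min_Sg(\cdot,h)^p\leq C\,\delta(x,S)\,h^d .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA} $(a)$]
Suppose that a supporting hyperplane meets $K$ in a set $\mathcal F$ with
more than one point. Use the chart at an exposed point of $\mathcal F$,
and take $\lambda$ and $S_h$ from Lemma~\ref{caps}. The set $F_0$
contains a segment ending at $0$, and hence a point $x'$ with
$-1\leq\lambda(x')<0$. This point lies in every $S_h$. Since
$\max_{S_h}\lambda\to0$, we get $\delta(0,S_h)\to0$. But
$h(1+\lambda)-\tph$ equals $h$ at $0$ and is at most $2h$ on $S_h$. This
contradicts Lemma~\ref{balance}, so $K$ is strictly convex.

Now take any chart, and let $\ell_x$ be the affine function tangent to
$\phi$ at $x$. By strict convexity there is $0<h_0\leq1$ such that
\[
S(x,t):=\{x'\in\bar B(0,\rho):\ \phi(x')\leq\ell_x(x')+t\}
\subset B(0,\rho/2)\qquad(|x|\leq\rho/4,\ 0<t\leq h_0).
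\]
Let $x_0\neq x_1$ lie in $\bar B(0,\rho/4)$, with
$h:=(\phi-\ell_{x_0})(x_1)\leq h_0/2$. Let $\bar x$ be their midpoint,
and define $\kappa\in(0,1)$ by
\[
(\phi-\ell_{x_0})(\bar x)=(1-\kappa)h/2 .
\]
Then $(\phi-\ell_{\bar x})(x_0)+(\phi-\ell_{\bar x})(x_1)=\kappa h$, and
both terms are nonnegative. Thus $x_0,x_1\in S:=S(\bar x,2\kappa h)$, and
Lemma~\ref{balance} applies to $S$ at $x_0$. The affine function
$\lambda=\ell_{x_0}-\ell_{\bar x}$ satisfies
\[
\lambda\leq2\kappa h\ \text{ on }S,\qquad\lambda(x_0)\geq0,\qquad
\lambda(x_1)\leq-(1-\kappa)h .
\]
Hence $1/C\leq\delta(x_0,S)\leq2\kappa/(1-\kappa)$. It follows that
$1-\kappa\leq2^{-\alpha_0}$ for some $\alpha_0\in(0,1)$ independent of
$x_0,x_1$. Repeated halving gives
\[
0\leq\phi(x)-\ell_{x_0}(x)\leq C|x-x_0|^{1+\alpha_0}
\]
for $x,x_0$ near $0$. Therefore $\phi\in C^{1,\alpha_0}$ near $0$.
Finitely many such neighbourhoods cover $\partial K$.

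By Lieberman's theorem \cite{Li}, a bounded $p$-harmonic function which
vanishes on a $C^{1,\alpha_0}$ boundary has H\"older continuous gradient
up to that boundary. Lemma~\ref{basic} $(a),(c)$ give
$|\nabla v|\geq1/c$ on $\partial K$.
\end{proof}

\subsection{Higher regularity and uniform estimates}

\begin{proof}[Proof of Theorem~\ref{thmA} $(b),(c)$]
Let $\psi$ be continuous. By part $(a)$, $\nabla\phi$ is continuous and
injective. Hence \eqref{weak} says that $\phi$ is a strictly convex
Alexandrov solution of
\begin{equation}\label{ma}
\det D^2\phi=f:=\frac{(1+|\nabla\phi|^2)^{(n+1)/2}\,w}
{\psi(\theta(\nabla\phi))},
\end{equation}
where $w$ is positive and H\"older continuous. We use Caffarelli's
interior theorem \cite{C2}, \cite[Chapter~4]{F}. A strictly convex
solution of $\det D^2\phi=f>0$ is locally in $W^{2,q}$ for all
$q<\infty$ if $f$ is continuous. It is locally in $C^{j+2,\alpha'}$ if
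$f\in C^{j,\alpha'}$, where $j\geq0$ and $0<\alpha'<1$. (For $d=1$ both
statements are immediate.) This proves $(b)$.

Let $\psi\in C^{k,\alpha}$. Then $f$ is H\"older continuous, so
$\partial K$ is of class $C^{2,\alpha'}$ for some $\alpha'>0$. Outside
$K$ the function $v$ solves the uniformly elliptic equation
\[
\Delta v+(p-2)|\nabla v|^{-2}\langle D^2v\,\nabla v,\nabla v\rangle=0,
\]
whose coefficients are H\"older continuous up to $\partial K$ by part
$(a)$. By boundary Schauder theory \cite[Chapter~6]{GT}, if $\partial K$
is of class $C^{j,\alpha'}$ with $j\geq2$, then so is $v$ up to
$\partial K$, and $w\in C^{j-1,\alpha'}$. In particular $w$ and
$\nabla\phi$ are Lipschitz. Thus $f\in C^{0,\alpha}$ and
$\phi\in C^{2,\alpha}$. If $\partial K$ is of class $C^{j,\alpha}$ with
$2\leq j\leq k+1$, then $f\in C^{j-1,\alpha}$, and so
$\phi\in C^{j+1,\alpha}$. By induction $\partial K$ is of class
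$C^{k+2,\alpha}$. Its Gauss curvature is positive by \eqref{ma}.

Conversely, let $K$ be of class $C^{k+2,\alpha}_+$. Then $\nu_K$ is a
$C^{k+1,\alpha}$ diffeomorphism and $w\in C^{k+1,\alpha}$. By
\eqref{weak}, equation \eqref{ma} holds almost everywhere. Solving it for
$\psi$ shows that $\psi$ has a representative in $C^{k,\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
After a dilation it suffices to consider the family $\mathcal K$ of all
convex bodies satisfying \eqref{hyp} and \eqref{norm}, with $\Lambda$ and
$R_0$ fixed. This family is rotation invariant, and it is compact by
Blaschke's selection theorem and Lemma~\ref{known} $(c)$. Its chart
functions are of class $C^1$ and strictly convex by Theorem~\ref{thmA}.
If differentiable convex functions converge to a differentiable limit,
their gradients converge locally uniformly. Hence the chart functions
form a compact subset of $C^1(\bar B(0,50))$. In particular their
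gradients are equicontinuous, and they have a common modulus of strict
convexity.

In the proof of \eqref{step} we may therefore let the body and the chart
vary with $j$. A subsequence of the rescaled graphs converges to a
hyperplane, and we apply \eqref{ratio} to $H$ and a linear function. This
gives \eqref{step} with $a(L)=1$ and with one $\rho_L$ for all of
$\mathcal K$. Thus Lemma~\ref{growth} holds with $\gamma=0$ and with
$\rho$ and $C$ depending only on $n,p,\Lambda,R_0$. The same is then true
of the constants in Lemmas~\ref{average} and~\ref{balance}, and of $h_0$
and $\alpha_0$. The estimates of Lieberman, Caffarelli, and Schauder
depend only on these quantities, the modulus of strict convexity, and
$k$, $\alpha$ and the norm of $\psi$. This proves $(a)$. In case $(b)$ it
bounds $\phi$ in $C^{k+2,\alpha}$ near the centre of every chart. Since
$\det D^2\phi\geq1/c$, the eigenvalues of $D^2\phi$ are also bounded
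below. The bound for $h_K$ follows because $\nabla h_K=\nu_K^{-1}$ on
$\Sn$.
\end{proof}

\begin{remark}
Theorem~\ref{thmA} remains true if $|\nabla v_K|^p$ in \eqref{mu} is
replaced by $|\nabla v_K|^s$ with $0<s\leq p$. Indeed, Lemma~\ref{basic}
$(e)$ then holds with $w^{s/p}$ in place of $w$, and
Lemma~\ref{growth} is unchanged. By H\"older's inequality,
Lemmas~\ref{two} and~\ref{average} hold with $g^s$ in place of $g^p$, and
so does \eqref{weight}. The case $s=p-1$ prescribes the image of the
$p$-harmonic measure with pole at infinity under the Gauss map.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor1}]
The theorems of \cite{AGHLV,ALSV} stated in the introduction give $K$ and
its uniqueness. Theorem~\ref{thmA} $(c)$ gives its regularity. For a body
of class $C^{2,\alpha}_+$, the curvature equation is equivalent to
$d\mu_K=\psi\,d\Hn$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
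The function $h_K$ is positive and Lipschitz, so
$\psi=\Psi(\cdot,h_K)$ is positive and of class $C^{0,\alpha}$. If
$\psi\in C^{j,\alpha}$ with $0\leq j\leq k$, then Theorem~\ref{thmA}
$(c)$ shows that $K$ is of class $C^{j+2,\alpha}_+$. Hence
$h_K\in C^{j+2,\alpha}$, and $\psi\in C^{j+1,\alpha}$ if $j<k$. The
result follows by induction.
\end{proof}

\end{document}
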